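\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof that distance graphs of arbitrary girth can have exponential chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii proved that for every $k$ there are distance graphs in $\mathbb{R}^n$ with no cycles of length at most $k$ and with chromatic number exponential in $n$. We give a short elementary proof. It uses a single explicit graph, on words over a large alphabet, whose chromatic number is nearly as large as its degree. In such a graph Tur\'an's theorem is enough to run the textbook argument of Erd\H{o}s on girth and chromatic number.
\end{abstract}

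\section{Introduction}

\subsection{History and related problems}

A graph is a \textit{distance graph} in $\mathbb{R}^n$ if its vertices are distinct points of $\mathbb{R}^n$ and all its edges have the same Euclidean length. Two points at that distance need not be joined, so a subgraph of a distance graph is again a distance graph.

The largest chromatic number of a distance graph in $\mathbb{R}^n$ is the chromatic number of the space, $\chi(\mathbb{R}^n)$. P.~Frankl and R.~Wilson \cite{FW} showed that it grows exponentially, and J.~Davies \cite{Dav} has recently obtained $\chi(\mathbb{R}^n)\ge(2+o(1))^n$. In another direction, P.~Erd\H{o}s \cite{Erd} showed that a graph may have both large chromatic number and large girth (the length of a shortest cycle).

The two topics meet in the following quantity. Let $\mathcal{G}(n,k)$ be the family of distance graphs in $\mathbb{R}^n$ of girth greater than $k$, and put
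$$
\xi_k=\liminf_{n\to\infty}\ \max_{G\in\mathcal{G}(n,k)}\chi(G)^{1/n}.
$$
A.~Kupavskii \cite{Kup} proved that $\xi_k>1$ for every $k$. We know of three approaches to this result.

The original one takes a random subgraph of a distance graph on $(0,1)$-vectors and applies the Lov\'asz Local Lemma. It needs every large set of vertices to span very many edges, and this is supplied by a deep theorem of P.~Frankl and V.~R\"odl \cite{FR}. Explicit values of the constant were later found by A.~Sagdeev and A.~Raigorodskii (see the account in \cite{BD}).

The second approach is due to M.~Buci\'c and J.~Davies \cite{BD}. They start from an orthogonality graph of Frankl--Wilson type and realize its blow-up in twice the dimension by rotating the vectors. Then they sparsify the blow-up, and transfer colorings back to the original graph by a majority vote. This gives $\xi_k\ge1.074$ for all $k$, and can be made explicit.

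The third is due to I.~Tomon \cite{Tom}. He realizes a high Cartesian power of a given distance graph in the same space, and proves that this power has an induced subgraph of large girth with the same chromatic number. Together with \cite{Dav} this gives $\xi_k\ge2$, as noted in \cite{AKKR}.

\subsection{Main Result}

We give a new proof of Kupavskii's theorem.

\begin{thm}\label{th}
For every $k\ge3$ there is $\delta=\delta(k)>0$ such that $\xi_k\ge1+\delta$. One may take $\delta=4^{-5k-1}$.
\end{thm}

Each of the three approaches has a stage whose purpose is to make large sets of vertices rich in edges: the Frankl--R\"odl theorem, the blow-up, or the Cartesian power. Our observation is that no such construction or theorem is needed if the initial graph is chosen differently. A graph with $N$ vertices and maximum degree $\Delta$ always has $N/\alpha\le\Delta+1$, where $\alpha$ is the independence number. For words over a large alphabet, the Frankl--Wilson argument shows that this trivial bound is almost attained:
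$$
N/\alpha\ge\Delta^{1-\varepsilon}.
$$
Tur\'an's theorem then provides all the edges we need. What remains is the first moment argument of Erd\H{o}s, with no local lemma, tail estimates or asymptotics of binomial coefficients.

The ingredients themselves are classical. The bound on $\alpha$ in Lemma~\ref{words} is the polynomial method of \cite{FW} in its version for codes (see \cite{Fra,BSW}). Lemma~\ref{sparse} is the deletion argument of \cite{Erd}, carried out inside a host graph; for related statements see \cite{BD,Li}. Random subgraphs of graphs of Frankl--Wilson type were used to exclude cliques already before \cite{Kup} (see the references there). Our contribution is the choice of the host graph and of its parameters.

The constant in Theorem~\ref{th} is much weaker than those of \cite{BD,Tom}. On the other hand, our graphs consist of $(0,1)$-vectors, as in \cite{Kup}. Remark~\ref{rem}, which is not part of the proof, shows how Lemma~\ref{sparse} also recovers the best known constant.

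In Section~\ref{prel} we prove the two lemmas, and in Section~\ref{proof} we combine them.

\section{Proof of Theorem \ref{th}}

\subsection{Preliminaries}\label{prel}

We will use Bertrand's postulate (for every real $x\ge1$ there is a prime in $[x,2x]$) and Tur\'an's theorem in the following form (see \cite{AS}).

\begin{thm}[Tur\'an]\label{turan}
A graph with $t$ vertices and independence number at most $\alpha$ has at least $\frac t2\left(\frac t\alpha-1\right)$ edges.
\end{thm}

Let $q$ be a prime and $b\ge2$ an integer. For words $\mathbf{x},\mathbf{y}\in\{1,\dots,b\}^{2q-1}$, let $h(\mathbf{x},\mathbf{y})$ be the number of positions in which they differ. Let $F(b,q)$ be the graph on all these words in which $\mathbf{x}$ and $\mathbf{y}$ are adjacent if $h(\mathbf{x},\mathbf{y})=q$.

\begin{lem}\label{words}
The graph $F(b,q)$ is a distance graph in $\mathbb{R}^n$ for every $n\ge2bq$. Its degrees are at most $4^qb^q$, and its independence number is at most $4^qb^{q-1}$.
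\end{lem}

\begin{proof}
Replace each letter $j$ by the $j$th standard basis vector of $\mathbb{R}^b$. The words become $(0,1)$-vectors of length $b(2q-1)\le n$, and the distance between $\mathbf{x}$ and $\mathbf{y}$ becomes $\sqrt{2h(\mathbf{x},\mathbf{y})}$. Every degree equals $\binom{2q-1}{q}(b-1)^q\le4^qb^q$.

Let $I$ be an independent set. For $\mathbf{y}\in I$ consider the function
$$
f_{\mathbf{y}}(\mathbf{x})=1-h(\mathbf{x},\mathbf{y})^{q-1}
$$
with values in $\mathbb{F}_q$. For distinct $\mathbf{x},\mathbf{y}\in I$ we have $0<h(\mathbf{x},\mathbf{y})<2q$ and $h(\mathbf{x},\mathbf{y})\ne q$, so $f_{\mathbf{y}}(\mathbf{x})=0$ by Fermat's little theorem. As $f_{\mathbf{y}}(\mathbf{y})=1$, these functions are linearly independent. Writing $h(\mathbf{x},\mathbf{y})=\sum_i\mathbf{1}_{x_i\ne y_i}$ and expanding the power, we see that $f_{\mathbf{y}}$ is a sum of functions that each depend on at most $q-1$ positions of $\mathbf{x}$. All such functions span a space of dimension at most $\binom{2q-1}{q-1}b^{q-1}$. Hence $|I|\le4^qb^{q-1}$.
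\end{proof}

\begin{lem}\label{sparse}
Let $k\ge3$ and $r,D\ge1$. Let $F$ be a graph with $N$ vertices and degrees at most $\Delta$, in which every set of at least $N/r$ vertices spans at least $DN$ edges. If $\Delta^{k-1}/D^k\le1/(4k)$, then $F$ has a subgraph $H$ of girth greater than $k$ with $\chi(H)>r/2$.
\end{lem}

\begin{proof}
Since $F$ has at least $DN$ edges, $\Delta\ge D$ and $N\ge3$. Keep each edge of $F$ independently with probability $1/D$. The probability that some set of at least $N/r$ vertices becomes independent is at most
$$
2^N(1-1/D)^{DN}\le(2/e)^N<1/2 .
$$
The graph $F$ has at most $N\Delta^{s-1}$ cycles of length $s$. So the expected number of surviving cycles of length at most $k$ does not exceed
$$
\sum_{s=3}^k\frac{N\Delta^{s-1}}{D^s}\le kN\,\frac{\Delta^{k-1}}{D^k}\le\frac N4 .
$$
By Markov's inequality, the probability that $N/2$ or more of them survive is at most $1/2$.

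Take an outcome in which neither of the two events occurs, and delete a vertex from each cycle of length at most $k$. The remaining graph $H$ has girth greater than $k$ and more than $N/2$ vertices, and its independent sets have fewer than $N/r$ vertices. Therefore $\chi(H)>r/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th}}\label{proof}

Fix $k\ge3$, put $b=4^{5k}$, and let $n$ be large. Choose a prime $q$ with $\frac n{4b}\le q\le\frac n{2b}$, and put $r=4^q$. Then $b^q=r^{5k}$, and $r\ge4k$ because $n$ is large. By Lemma~\ref{words}, $F=F(b,q)$ is a distance graph in $\mathbb{R}^n$ with $N=b^{2q-1}$ vertices, its degrees are at most $\Delta=r^{5k+1}$, and
$$
N/\alpha(F)\ge b^q/4^q=r^{5k-1}.
$$
By Theorem~\ref{turan}, every set of at least $N/r$ vertices spans at least
$$
\frac N{2r}\left(r^{5k-2}-1\right)\ge r^{5k-4}N
$$
edges. With $D=r^{5k-4}$ we have
$$
\frac{\Delta^{k-1}}{D^k}=r^{(5k+1)(k-1)-(5k-4)k}=\frac1r\le\frac1{4k}.
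$$
So Lemma~\ref{sparse} gives a graph $H\in\mathcal{G}(n,k)$ with $\chi(H)>r/2\ge\frac12\cdot4^{n/(4b)}$. This holds for all large $n$, and hence
$$
\xi_k\ge4^{1/(4b)}\ge1+\frac1{4b}=1+4^{-5k-1}.
$$
Theorem~\ref{th} is proved. \hfill$\Box$

\begin{rem}\label{rem}
To get a constant independent of $k$, one can apply Lemma~\ref{sparse} to the host graph used by Tomon. Let $G$ be a distance graph in $\mathbb{R}^n$, $n\ge2$, with $v$ vertices and $\alpha(G)=a\le v/2$. Its $m$th Cartesian power is again a distance graph in $\mathbb{R}^n$ (see \cite{HP,Tom}), with $N=v^m$ vertices and degrees at most $\Delta=mv$. Each of the $m$ coordinates partitions the vertices into $N/v$ copies of $G$, and all these copies are edge-disjoint. Any $w$ vertices of one copy span at least $w-a$ edges. So a set $W$ of at least $2aN/v$ vertices spans at least $m(|W|-aN/v)\ge mN/v$ edges. Lemma~\ref{sparse} with $r=v/(2a)$, $D=m/v$ and $m=4kv^{2k-1}$ now gives $H\in\mathcal{G}(n,k)$ with $\chi(H)>v/(4a)$. By \cite{Dav} one can have $v/a\ge(2+o(1))^n$, and we recover the bound $\xi_k\ge2$.
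\end{rem}

\end{document}
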